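\documentclass[10pt]{amsart}
\usepackage[left=2.8cm, right=2.8cm, top=2.2cm, bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{mythm}{Theorem}[section]
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{myprop}[mythm]{Proposition}
\newtheorem{mycor}[mythm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydefn}[mythm]{Definition}
\theoremstyle{remark}
\newtheorem{myrem}[mythm]{Remark}
\newtheorem{mypara}[mythm]{}
\numberwithin{equation}{mythm}

\newcommand{\bb}{\mathbb}
\newcommand{\ca}{\mathcal}
\newcommand{\scr}{\mathscr}
\newcommand{\mrm}{\mathrm}
\newcommand{\df}{\mrm{d}}
\newcommand{\triv}{\mrm{tr}}
\newcommand{\sen}{\mrm{Sen}}
\newcommand{\gal}{\mrm{Gal}}
\newcommand{\End}{\mrm{End}}
\newcommand{\GL}{\mrm{GL}}
\newcommand{\Mat}{\mrm{M}}
\newcommand{\Aff}{\mrm{Aff}}
\newcommand{\Qcyc}{\bb{Q}_p^{\mrm{cyc}}}
\newcommand{\oB}{\overline{B}}
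\newcommand{\bs}{\mathbf{s}}

\title[Sen Operators via Classical Points]{Sen Operators over $p$-adic Varieties via Classical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T.~He attached to each generalized representation of the fundamental group of a $p$-adic affine variety with a semi-stable chart an action of the twisted dual of the Faltings extension, and showed that this action does not depend on the chart. We give a short proof of his theorem. We show that the action is the unique one interpolating the usual Sen operators at the classical points of the variety, so that it is canonical and functorial by construction. The Faltings extension comes out of the same argument. The proof involves no period ring, no $p$-adic Simpson correspondence and no imperfect residue field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

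\begin{mypara}
Fix a complete discrete valuation field $K$ over $\bb{Q}_p$ with perfect residue field. A finite-dimensional semi-linear $\widehat{\overline{K}}$-representation of $\gal(\overline{K}/K)$ carries a distinguished linear endomorphism, its Sen operator \cite{Sen80}. Over a base of dimension $d$, each choice of coordinates produces $1+d$ operators, by the work of Brinon \cite{Bri03} and Tsuji \cite{Tsu18}. He \cite[1.5, 11.4]{He22} proved that these are the components of a single Lie algebra action in which the coordinates no longer appear. The purpose of this article is to give a short proof of that theorem. It rests on the observation that all $1+d$ operators can be read off from the usual Sen operators of the fibres at classical points.
\end{mypara}

\begin{mypara}\label{para:pair}
By a \emph{pair} over $\ca{O}_K$ we mean $(B_\triv,B)$, where $B$ is a normal domain, flat and of finite type over $\ca{O}_K$, with $B/pB\neq0$, and $B_\triv$ is obtained from $B$ by inverting a nonzero element of $pB$. Let $\ca{L}$ be the fraction field of $B$. Let $\ca{L}_{\mrm{ur}}$ be the compositum, in an algebraic closure, of the finite extensions of $\ca{L}$ in which the normalization of $B_\triv$ is \'etale, and put $G_B=\gal(\ca{L}_{\mrm{ur}}/\ca{L})$. We write $\oB$ and $\oB_\triv$ for the normalizations of $B$ and $B_\triv$ in $\ca{L}_{\mrm{ur}}$, and $R=\widehat{\oB}[1/p]$.

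A \emph{chart} is a family $t_1,\dots,t_d\in B$ which defines an \'etale map from the polynomial algebra $K[t_1,\dots,t_d]$ to $B[1/p]$ and satisfies $B_\triv=B[1/pt_1\cdots t_d]$. For $m\geq1$ prime to $p$ and $n\in\bb{N}\cup\{\infty\}$, put
\begin{align}
P_{m,n}=\bb{Z}_p[\zeta_{p^n}][t_1^{1/mp^n},\dots,t_d^{1/mp^n}],\qquad P=P_{1,0}.
\end{align}
We call the chart \emph{perfectoid} if $(B\otimes_PP_{m,\infty})^\wedge[1/p]$ is a perfectoid algebra for every such $m$. This is all that we require of the integral model. The semi-stable pairs of \cite[1.4]{He22}, and more generally the quasi-adequate algebras of \cite[9.5]{He22}, admit perfectoid charts (\ref{prop:examples}).

Assume that a perfectoid chart exists. Let $\Omega^1_{\log}$ be the module of differentials of $B[1/p]$ over $K$ with logarithmic poles along the complement of $\mrm{Spec}(B_\triv)$. It is free with basis $\df\log t_1,\dots,\df\log t_d$. The Faltings extension, which we construct in \ref{cor:faltings}, is a $G_B$-equivariant exact sequence
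\begin{align}\label{eq:faltings}
0\longrightarrow R(1)\stackrel{\iota}{\longrightarrow}\scr{E}_B\stackrel{\jmath}{\longrightarrow}R\otimes_{B[1/p]}\Omega^1_{\log}\longrightarrow0.
\end{align}
Each compatible system $\bs$ of $p$-power roots of a unit $s$ of $\oB_\triv$ defines an element $\df\log\bs\in\scr{E}_B$ lifting $\df\log s$, and $\iota(\zeta)=\df\log\zeta$ for a basis $\zeta$ of $\bb{Z}_p(1)$. The twisted dual $\scr{E}_B^*(1)=\mrm{Hom}_R(\scr{E}_B(-1),R)$ is a Lie algebra over $R$ for the bracket $[f,f']=\iota^*(f)f'-\iota^*(f')f$.
\end{mypara}

\begin{mythm}[{He \cite[1.5, 11.4, 11.7]{He22}, cf. \ref{para:proof}}]\label{thm:main}
Let $(B_\triv,B)$ be a pair admitting a perfectoid chart, and let $W$ be a finite projective $R$-representation of an open subgroup $G$ of $G_B$. There is a canonical $G$-equivariant homomorphism of Lie algebras over $R$,
\begin{align}
\varphi_\sen|_W:\scr{E}_B^*(1)\longrightarrow\End_R(W).
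\end{align}
It is functorial in $W$, unchanged when $G$ is shrunk, and independent of any chart. Moreover:
\begin{enumerate}
\item Let $B'$ be the normalization of $B$ in a finite extension $\ca{L}'\subseteq\ca{L}_{\mrm{ur}}$ of $\ca{L}_{\mrm{ur}}^G$. Let $\bs_1,\dots,\bs_e$ be systems of $p$-power roots of units $s_1,\dots,s_e$ of $B'_\triv=B_\triv\otimes_BB'$ whose differentials are linearly independent in $\Omega^1_{\ca{L}'/K}$, and put $\bs_0=\zeta$. Then $\Gamma=\gal(\ca{L}'(\bs_0,\dots,\bs_e)/\ca{L}')$ is an open subgroup of $\bb{Z}_p^\times\ltimes\bb{Z}_p^e$. Let $\partial_0,\dots,\partial_e$ be the standard basis of its Lie algebra. Let $B'_n$ be the normalization of $B$ in $\ca{L}'(\zeta_{p^n})$ and $\widetilde{B}'_\infty=\bigcup_n\widehat{B'_n}$. If $W=\widehat{\oB}\otimes_{\widetilde{B}'_\infty}V$ for a finite projective $\widetilde{B}'_\infty[1/p]$-representation $V$ of $\Gamma$, then
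\begin{align}\label{eq:main}
\varphi_\sen|_W(f)=\sum_{i=0}^ef(\df\log\bs_i\otimes\zeta^{-1})\otimes\varphi_{\partial_i}|_V\qquad(f\in\scr{E}_B^*(1)),
\end{align}
where $\varphi_{\partial_i}|_V$ denotes the infinitesimal action of $\partial_i$.
\item Let $K'/K$ be an extension of complete discrete valuation fields with perfect residue fields, and $(A_\triv,A)$ a pair over $\ca{O}_{K'}$ admitting a perfectoid chart. Let $u:\oB_\triv\to\overline{A}_\triv$ be a $K$-algebra homomorphism with $u(B)\subseteq A$ and $u(B_\triv)\subseteq A_\triv$. Put $R'=\widehat{\overline{A}}[1/p]$ and $W'=R'\otimes_RW$. Then the following diagram commutes.
\begin{align}\label{eq:functorial}
\xymatrix@C=5pc{
\scr{E}_A^*(1)\ar[r]^-{\varphi_\sen|_{W'}}\ar[d]&\End_{R'}(W')\\
R'\otimes_R\scr{E}_B^*(1)\ar[r]^-{1\otimes\varphi_\sen|_W}&R'\otimes_R\End_R(W)\ar[u]_-{\wr}
}
\end{align}
\end{enumerate}
\end{mythm}

In \cite{He22}, the geometric part of $\Gamma$ is assumed to act analytically in (1), and $u$ is assumed to be injective on functions and on differentials in (2). These hypotheses play no role here. We do not discuss the other results of \cite{He22}, which concern valuation fields with imperfect residue field, inertia subgroups and locally analytic vectors.

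\begin{mypara}
The known constructions define the operators in a chart and then show that the chart does not matter. He first builds \eqref{eq:faltings} from estimates on logarithmic cotangent complexes. He then extends Tsuji's descent theorem to quasi-adequate algebras. Finally, he compares two charts at the generic points of the special fibre, using Brinon's theory, Hyodo's computation of Galois cohomology and a $p$-adic Simpson correspondence. Pan \cite{Pan22} and Rodr\'iguez Camargo \cite{RC26} obtain the geometric part of the action from a Sen theory of infinite-dimensional locally analytic representations, and \cite[3.3.2]{RC26} proves its functoriality for all morphisms. Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze \cite{ALRS26} recover Sen operators from the analytic Hodge--Tate stack.
\end{mypara}

\begin{mypara}
We start instead from an object in which no chart occurs. A classical point is a $K$-algebra homomorphism $x:\oB_\triv\to\overline{K}$ sending $\oB$ into $\ca{O}_{\overline{K}}$. The fibre $W_x$ is a $\widehat{\overline{K}}$-representation of an open subgroup of $\gal(\overline{K}/K)$, so it has a Sen operator $\Theta_x$. By a theorem of Fontaine, each system of roots $\bs$ also gives a number
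\begin{align}
T_\bs(x)=\df\log x(\bs)\,/\,\df\log x(\zeta)\in\widehat{\overline{K}}.
\end{align}
Write $T_1,\dots,T_d$ for the functions so attached to a perfectoid chart, and $T_0=1$. We deduce \ref{thm:main} from the following statement.
\end{mypara}

\begin{mythm}[cf. \ref{thm:interpolation}]\label{thm:interpolation-intro}
There are unique $\phi_0,\dots,\phi_d\in\End_R(W)$ such that
\begin{align}\label{eq:interpolation}
\Theta_x=\phi_0(x)+T_1(x)\phi_1(x)+\cdots+T_d(x)\phi_d(x)
\end{align}
at every classical point $x$.
\end{mythm}

Applied to Kummer representations of rank two, this shows that the $R$-module of functions generated by all the $T_\bs$ is free on $T_0,\dots,T_d$. That module is $\scr{E}_B(-1)$. Hence the family $(\Theta_x)_x$ is itself an element of $\End_R(W)\otimes_R\scr{E}_B(-1)$, and this element is $\varphi_\sen|_W$. We never have to compare two charts.

\begin{mypara}
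The proof of \ref{thm:interpolation-intro} has three steps.
\begin{enumerate}
\item Moving the coordinate $t_i$ of a point by $p^k\zeta_{p^{2k}}$, for large $k$, barely changes a given element of $R$ but makes $T_i$ large. This gives uniqueness (\ref{prop:independence}).
\item If $W$ comes from a linear representation of a Kummer tower, then \eqref{eq:interpolation} is a matrix computation (\ref{prop:pointwise}).
\item After shrinking $G$, every $W$ is a direct summand of such a representation (\ref{thm:descent}).
\end{enumerate}
We have not found the characterization \ref{thm:interpolation-intro} in the literature, but its ingredients have precedents. Step (1) is an elementary form of the phenomenon behind the density of $\overline{K}$ in $B_{\mrm{dR}}^+$, due to Colmez \cite{Col12}. The change of basis in step (2) is the usual one in the local $p$-adic Simpson correspondence \cite[\S15]{Tsu18}, with numbers in place of variables. Step (3) is a weak form of the descent theorems \cite[14.2]{Tsu18} and \cite[\S10]{He22}. We prove it in full by Sen's method (cf. \cite{Sen80,Bri03,BC08}), taking the estimates from the polydisc as in \cite[\S4]{Sch13} and \cite[Appendix A]{DLLZ23}. The idea of placing $\scr{E}_B$ inside a product indexed by valuation rings is taken from \cite[\S9]{He22}. Shimizu \cite{Shi18} related the eigenvalues of the $\Theta_x$ to a Sen endomorphism in families, and He \cite{He24} specialized $\varphi_\sen$ to general valuative points.
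\end{mypara}

\begin{mypara}
After fixing notation in section \ref{sec:notation}, we state in section \ref{sec:review} the five classical theorems that we use. Steps (1) and (2) occupy section \ref{sec:points}, and step (3) occupies section \ref{sec:descent}. Section \ref{sec:proof} concludes the proof. The appendix checks that semi-stable and quasi-adequate algebras have perfectoid charts. No result of \cite{He22} or \cite{Tsu18} is used in the proofs.
\end{mypara}

\section{Notation and Conventions}\label{sec:notation}

\begin{mypara}
Completions are $p$-adic. Norms are non-Archimedean with $|p|=p^{-1}$, and the norm of a matrix is the largest norm of an entry. For an abelian group $M$, we write $V_p(M)$ for the inverse limit of copies of $M$ under multiplication by $p$. Thus an element $\bs=(s_{p^n})_{n\in\bb{N}}$ of $V_p(\oB_\triv^\times)$ is a \emph{system of roots} of its initial term $s$, and every unit of $\oB_\triv$ has one. We let $\overline{K}$ be the algebraic closure of $K$ in $\ca{L}_{\mrm{ur}}$, fix a basis $\zeta=(\zeta_{p^n})_n$ of $\bb{Z}_p(1)$ in it, and write $\chi$ for the cyclotomic character and $\Qcyc$ for the completion of $\bb{Q}_p(\zeta_{p^\infty})$.

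A \emph{finite projective representation} is a finite projective module, with its canonical topology, endowed with a continuous semi-linear action. If the module is free, a basis gives a continuous \emph{cocycle} of matrices, $U_{gh}=U_g\,g(U_h)$. Changing the basis by a matrix $M$ replaces $U_g$ by $M^{-1}U_g\,g(M)$.
\end{mypara}

\begin{mypara}\label{para:level}
A \emph{finite level} is a ring $B'=\oB^{G'}$, where $G'$ is an open subgroup of $G_B$. It is a normal domain finite over $B$, and $B'_\triv=B_\triv\otimes_BB'$ is finite \'etale over $B_\triv$. Since $\oB_\triv$ is a union of finite \'etale Galois $B_\triv$-algebras, two homomorphisms from $\oB_\triv$ to a domain which agree on $B_\triv$ differ by a unique element of $G_B$.
\end{mypara}

\begin{mypara}\label{para:affine}
Let $\Aff_e=\bb{Z}_p^\times\ltimes\bb{Z}_p^e$, with the law $(a,b)(a',b')=(aa',b+ab')$. The \emph{standard basis} $\partial_0,\dots,\partial_e$ of its Lie algebra is the one given by the coordinates $\log a,b_1,\dots,b_e$. Let $\rho$ be a continuous linear representation of an open subgroup of $\Aff_e$ on a finite projective module over a $\bb{Q}_p$-Banach algebra. Restricting $\rho$ to the coordinate axes and writing $(a,b)=(1,b)(a,0)$, we see that near the identity
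\begin{align}\label{eq:rho}
\rho(a,b)=\exp(b_1\varphi_1+\cdots+b_e\varphi_e)\exp(\log(a)\varphi_0),
\end{align}
where $\varphi_i$ is the infinitesimal action of $\partial_i$. The group law gives, for $1\leq i,j\leq e$ and $a$ near $1$,
\begin{align}\label{eq:relations}
\rho(a,0)\varphi_i\rho(a,0)^{-1}=a\varphi_i,\qquad[\varphi_0,\varphi_i]=\varphi_i,\qquad[\varphi_i,\varphi_j]=0.
\end{align}

Let $\bs_1,\dots,\bs_e$ be systems of roots of units $s_1,\dots,s_e$ of $B'_\triv$, where $B'=\oB^{G'}$ is a finite level. For $g\in G'$, define $\xi_i(g)\in\bb{Z}_p$ by $g\bs_i=\zeta^{\xi_i(g)}\bs_i$. We obtain a continuous homomorphism
\begin{align}\label{eq:kappa}
\kappa=(\chi,\xi_1,\dots,\xi_e):G'\longrightarrow\Aff_e.
\end{align}
\end{mypara}

\begin{mylem}\label{lem:open}
If $\df s_1,\dots,\df s_e$ are linearly independent in $\Omega^1_{\ca{L}'/K}$, where $\ca{L}'$ is the fraction field of $B'$, then $\kappa$ has open image.
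\end{mylem}
\begin{proof}
The $s_i$ are algebraically independent over $K$. So $K(\zeta,\bs_1,\dots,\bs_e)$ has Galois group $\chi(\gal(\overline{K}/K))\ltimes\bb{Z}_p^e$ over $K(s_1,\dots,s_e)$, and this group is open in $\Aff_e$. The intersection of this algebraic extension with the finitely generated extension $\ca{L}'$ is finite over $K(s_1,\dots,s_e)$.
\end{proof}

\section{Brief Review on Five Classical Theorems}\label{sec:review}

In this section, $E$ is a complete discrete valuation field over $\bb{Q}_p$ with perfect residue field, $C=\widehat{\overline{E}}$, and $\Omega_E=\Omega^1_{\ca{O}_{\overline{E}}/\ca{O}_E}$.

\begin{mythm}[{Sen \cite[Theorems 3, 4]{Sen80}}]\label{thm:sen}
Every finite-dimensional $C$-representation of an open subgroup of $\gal(\overline{E}/E)$ carries a $C$-linear endomorphism $\Theta$, compatible with morphisms and with shrinking the subgroup, with the following property. If in some basis the cocycle is $\sigma\mapsto\exp(\log\chi(\sigma)\,\phi)$ near the identity, with $\phi\in\Mat_r(\overline{E})$, then $\phi$ is the matrix of $\Theta$ in that basis.
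\end{mythm}

\begin{mythm}[{Fontaine \cite[Th\'eor\`eme 1$'$]{Fon82}}]\label{thm:fontaine}
For some nonzero principal fractional ideal $\mathfrak{a}$, there is an isomorphism of $\ca{O}_{\overline{E}}$-modules $\overline{E}/\mathfrak{a}\to\Omega_E$ sending $p^{-n}$ to $\df\log\zeta_{p^n}$ for all $n$.
\end{mythm}

\begin{mypara}\label{para:dlog}
Consequently $V_p(\Omega_E)$ is a line over $C$ with basis $\df\log\zeta=(\df\log\zeta_{p^n})_n$. In this basis, the projection $\mrm{pr}:V_p(\Omega_E)\to\Omega_E$ to the initial term is the quotient map $C\to C/\mathfrak{a}\ca{O}_C$. For a system of roots $\mathbf{a}$ of a nonzero $a\in\ca{O}_{\overline{E}}$, put $\df\log\mathbf{a}=a^{-1}\cdot(a_{p^n}^{p^n-1}\df a_{p^n})_n$, so that
\begin{align}\label{eq:pr}
\mrm{pr}(a\,\df\log\mathbf{a})=\df a.
\end{align}
By the Leibniz rule, this extends to a Galois equivariant homomorphism $\df\log:V_p(\overline{E}^\times)\to V_p(\Omega_E)$.
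\end{mypara}

\begin{mydefn}\label{defn:split}
Let $c\geq1$. An isometric automorphism $\gamma$ of a $\bb{Q}_p$-Banach algebra $\Lambda$ is \emph{$c$-split} if $\Lambda=\Lambda^\gamma\oplus X$ for a closed $\gamma$-stable $\Lambda^\gamma$-submodule $X$ on which $1-\gamma$ is bijective, and if
\[\max(\|v\|,\|y\|)\leq c\,\|v+(1-\gamma)y\|\qquad(v\in\Lambda^\gamma,\ y\in X).\]
\end{mydefn}

\begin{mythm}[{Tate \cite[\S3.1]{Tat67}, cf. \cite[4.1.1]{BC08}}]\label{thm:tate}
There is a constant $c$ such that for every $k\geq2$, the automorphism $\zeta\mapsto\zeta^{1+p^k}$ of $\Qcyc$ is $c$-split, with fixed field $\bb{Q}_p(\zeta_{p^k})$.
\end{mythm}

\begin{mythm}[{Scholze \cite[6.3, 7.9]{Sch12}, Kedlaya--Liu \cite{KL15}}]\label{thm:purity}
Let $Q$ be a perfectoid $\Qcyc$-algebra. Rational localizations of $Q$ are perfectoid. A finite \'etale $Q$-algebra $Q'$ is perfectoid, and its ring $Q'^\circ$ of power-bounded elements is almost finite \'etale over $Q^\circ$. In particular, if $Q'$ is faithfully flat over $Q$, then $\mrm{Tr}_{Q'/Q}(Q'^\circ)$ contains every element of $\Qcyc$ of norm $<1$ {\rm(cf. \cite[V.7.12]{AGT16})}.
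\end{mythm}

\begin{mypara}\label{para:bounded}
Recall also that $Q^\circ$ is bounded. So if $D$ is a $p$-torsion free ring with $\widehat{D}[1/p]$ perfectoid, then the integral closure of $D$ in $D[1/p]$ is contained in $p^{-a}D$ for some $a$. Indeed, its elements are power-bounded in $\widehat{D}[1/p]$, and $D[1/p]/D=\widehat{D}[1/p]/\widehat{D}$.
\end{mypara}

\begin{mythm}[{Abhyankar's lemma \cite[XIII.5.2]{SGA1}}]\label{thm:abhyankar}
Let $t_1,\dots,t_d$ be a chart of a pair $(B_\triv,B)$ and $\ca{L}'\subseteq\ca{L}_{\mrm{ur}}$ a finite extension of $\ca{L}$. For every sufficiently divisible $N$, the normalization of $B[1/p]$ in $\ca{L}'(t_1^{1/N},\dots,t_d^{1/N})$ is \'etale over $B\otimes_P\bb{Q}_p[t_1^{1/N},\dots,t_d^{1/N}]$.
\end{mythm}

\section{Sen Operators at Points}\label{sec:points}

In this section, we fix a pair $(B_\triv,B)$ with a chart $t_1,\dots,t_d$, and a system of roots of each $t_i$.

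\begin{mydefn}
A \emph{point} is a $K$-algebra homomorphism $x:\oB_\triv\to\overline{E}$ with $x(\oB)\subseteq\ca{O}_{\overline{E}}$, where $E/K$ is an extension of complete discrete valuation fields with perfect residue fields. It is \emph{classical} if $E=K$. We put $C_x=\widehat{\overline{E}}$ and denote by $f\mapsto f(x)$ the induced continuous map $R\to C_x$.
\end{mydefn}

Non-classical points are allowed only to accommodate the extension $K'/K$ in \ref{thm:main}.(2). We tacitly bound the cardinality of $E$, so that the points form a set.

\begin{mylem}\label{lem:norm}
The formula $|f|=\sup|f(x)|$, where $x$ runs through the classical points, defines a norm on $R$ which induces its topology. For a finite level $B'$, the closure of $B'[1/p]$ in $R$ is $\widehat{B'}[1/p]$.
\end{mylem}
\begin{proof}
As $B'=\oB\cap B'[1/p]$, it suffices to show that $|f|>1$ for $f\in B'[1/p]\setminus B'$. By normality, $f$ has a pole along a height-one prime $\mathfrak{p}\ni p$ of $B'$. Hence there are $l\geq1$ and $h\in B'\setminus\mathfrak{p}$ with $f^{-l}\in pB'[1/h]$ and $B'_\triv\subseteq B'[1/ph]$. The affinoid algebra $B'[1/h]^\wedge[1/p]$ is nonzero, so there is an $\ca{O}_K$-algebra map $B'[1/h]\to\ca{O}_{\overline{K}}$. Its restriction to $B'$ extends to the integral extension $\oB$, and gives a classical point $x$ with $|f(x)|>1$.
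\end{proof}

\begin{mypara}\label{para:functions}
Let $\ca{F}=\prod_xC_x$ be the ring of functions on the set of points, with $G_B$ acting by $(gF)(x)=F(x\circ g)$. By \ref{lem:norm}, $R$ embeds equivariantly in $\ca{F}$. For $\bs\in V_p(\oB_\triv^\times)$, define $T_\bs\in\ca{F}$ by
\begin{align}
\df\log x(\bs)=T_\bs(x)\,\df\log x(\zeta)\quad\text{in }V_p(\Omega_E).
\end{align}
We write $T_0=T_\zeta=1$, and $T_1,\dots,T_d$ for the functions attached to the roots of $t_1,\dots,t_d$.

We define $\scr{E}_B$ to be the $R$-submodule of $\prod_xV_p(\Omega_E)=\ca{F}(1)$ generated by the families $\df\log\bs=(\df\log x(\bs))_x$. It involves no chart, and it is $G_B$-stable because $g(\df\log\bs)=\df\log(g\bs)$. Its twist $\scr{E}_B(-1)$ is the $R$-submodule of $\ca{F}$ generated by the functions $T_\bs=\df\log\bs\otimes\zeta^{-1}$.

For $F\in\ca{F}$ and a classical point $x$, put $\langle F\rangle_x=\mrm{pr}(F(x)\,\df\log x(\zeta))\in\Omega_K$. The elements $\df\log x(\zeta)$ differ from one another by factors in $\bb{Z}_p^\times$. So, by \ref{para:dlog}, $F$ is bounded on a set of classical points if and only if a single power of $p$ kills $\langle F\rangle_x$ for all $x$ in that set. If $\bs$ is a system of roots of an element $s\in\oB$, then \eqref{eq:pr} gives
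\begin{align}\label{eq:bracket}
\langle b\,s\,T_\bs\rangle_x=b(x)\,\df(s(x))\qquad(b\in\oB).
\end{align}
\end{mypara}

\begin{myprop}\label{prop:independence}
Let $c_0,\dots,c_d\in R$. If $\sum_{j=0}^dc_jT_j$ is bounded on the classical points, then $c_1=\cdots=c_d=0$. In particular, $T_0,\dots,T_d$ are linearly independent over $R$, even as functions on the classical points.
\end{myprop}
\begin{proof}
Suppose that $c_i(x)\neq0$ for some $i\geq1$ and some classical point $x$. Choose a finite level $B'$ and $f\in B'[1/p]$ with $|c_i-f|<|c_i(x)|$. The algebra $B'_\triv$ is \'etale over $K[t_1,\dots,t_d]$. By the inverse function theorem, for large $k$ there are homomorphisms $x_k:B'_\triv\to\overline{K}$, converging to the restriction of $x$, with
\begin{align}
t_i(x_k)=t_i(x)+p^k\zeta_{p^{2k}},\qquad t_j(x_k)=t_j(x)\quad(j\neq i).
\end{align}
For large $k$ we have $|f(x_k)|=|f(x)|$, and $x_k(B')\subseteq\ca{O}_{\overline{K}}$ since $B'$ is of finite type. Extend each $x_k$ arbitrarily to a classical point. Then $|c_i(x_k)|=|c_i(x)|$.

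By \eqref{eq:bracket}, $\langle t_jT_j\rangle_{x_k}$ is independent of $k$ for $j\neq0,i$, whereas
\[\langle t_iT_i\rangle_{x_k}=\df(t_i(x))+p^k\df\zeta_{p^{2k}}.\]
The order of the last element tends to infinity by \ref{thm:fontaine}. So along $(x_k)_k$ the function $c_iT_i$ is unbounded, while all the other $c_jT_j$ are bounded. This is a contradiction. We conclude by \ref{lem:norm}.
\end{proof}

\begin{mypara}\label{para:theta}
Let $W$ be a finite projective $R$-representation of an open subgroup $G\subseteq G_B$, and let $x$ be a point. The finite level $\oB^G$ is mapped by $x$ into a finite extension $E'$ of $E$. By \ref{para:level}, the rule $\sigma\circ x=x\circ g_\sigma$ defines a continuous homomorphism $\gal(\overline{E}/E')\to G$, $\sigma\mapsto g_\sigma$, compatible with $\chi$. So $\gal(\overline{E}/E')$ acts on $W_x=C_x\otimes_RW$ by $\sigma\otimes g_\sigma$. Let $\Theta_x$ be the Sen operator of $W_x$ (\ref{thm:sen}), and put
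\begin{align}
\Theta_W=(\Theta_x)_x\in\prod_x\End_{C_x}(W_x)=\End_R(W)\otimes_R\ca{F}.
\end{align}
This element is functorial in $W$ and unchanged when $G$ is shrunk. It is also $G$-invariant. Indeed, for $g\in G$, the $C_x$-linear isomorphism $1\otimes g:W_{x\circ g}\to W_x$ commutes with $\gal(\overline{E}/E')$, hence carries $\Theta_{x\circ g}$ to $\Theta_x$.
\end{mypara}

\begin{mydefn}\label{defn:model}
Let $\bs_1,\dots,\bs_e\in V_p(\oB_\triv^\times)$. A \emph{model} of $W$ along $\bs_1,\dots,\bs_e$ consists of
\begin{enumerate}
\item a finite level $B'=\oB^{G'}$ with $G'\subseteq G$ and $s_1,\dots,s_e\in B'_\triv$;
\item a continuous linear representation $\rho$ of an open subgroup of $\Aff_e$ containing $\kappa(G')$ on a finite projective $\widehat{B'}[1/p]$-module $V$;
\item an identification $W=R\otimes_{\widehat{B'}[1/p]}V$ under which each $g\in G'$ acts by $g\otimes\rho(\kappa(g))$.
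\end{enumerate}
We extend the operators $\varphi_0,\dots,\varphi_e$ of \ref{para:affine} from $V$ to $W$ by $R$-linearity.
\end{mydefn}

\begin{myprop}\label{prop:pointwise}
If $W$ has a model along $\bs_1,\dots,\bs_e$, then $\Theta_W=\varphi_0\otimes1+\sum_{i=1}^e\varphi_i\otimes T_{\bs_i}$.
\end{myprop}
\begin{proof}
Fix a point $x$. It maps $\widehat{B'}[1/p]$ into a finite extension $E'$ of $E$, and $W_x=C_x\otimes_{E'}V_x$ with $V_x=E'\otimes V$. By \eqref{eq:relations}, the operators $\varphi_1,\dots,\varphi_e$ on $V_x$ commute. They are nilpotent, since $\varphi_i$ is conjugate to $a\varphi_i$ for some $a$ of infinite order. For $b\in C_x^e$, write $b\cdot\varphi=\sum_{i\geq1}b_i\varphi_i$. Put $\beta=(T_{\bs_i}(x))_{i\geq1}$ and $M=\exp(-\beta\cdot\varphi)$.

Let $\sigma\in\gal(\overline{E}/E')$ be near the identity and write $\kappa(g_\sigma)=(a,b)$. Applying $\sigma$ to the equation $\df\log x(\bs_i)=\beta_i\,\df\log x(\zeta)$ gives $a\,\sigma(\beta)=\beta+b$. Therefore, by \eqref{eq:rho} and \eqref{eq:relations}, we have for $v\in V_x$
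\begin{align*}
\sigma(Mv)&=\exp(b\cdot\varphi)\,\rho(a,0)\,\exp(-\sigma(\beta)\cdot\varphi)\,v\\
&=\exp\big((b-a\,\sigma(\beta))\cdot\varphi\big)\,\rho(a,0)\,v=M\exp(\log\chi(\sigma)\,\varphi_0)\,v.
\end{align*}
Now \ref{thm:sen}, applied to the image under $M$ of a basis of $V_x$, shows that $\Theta_x=M\varphi_0M^{-1}$. This equals $\varphi_0+\beta\cdot\varphi$, because $[\varphi_0,\beta\cdot\varphi]=\beta\cdot\varphi$.
\end{proof}

\section{Descent of Representations along a Kummer Tower after Sen}\label{sec:descent}

In this section, we fix a pair $(B_\triv,B)$ with a perfectoid chart $t_1,\dots,t_d$. We choose compatible roots of the $t_i$ of all orders, so that the $P_{m,n}$ become subrings of $\oB$. Let $\kappa:G_B\to\Aff_d$ be the associated homomorphism \eqref{eq:kappa}.

\begin{mypara}\label{para:type}
For $n\geq2$, put $\Gamma_n=(1+p^n\bb{Z}_p)\ltimes(p^n\bb{Z}_p)^d$. Its preimage under $\kappa$ is the subgroup fixing $P_{1,n}$. We say that a finite level $B'=\oB^{G'}$ is \emph{of type $(m,n)$} if
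\begin{enumerate}
\item $B'$ contains $P_{m,n}$ and the $m$-th roots of unity;
\item $B'[1/p]$ is \'etale over $B\otimes_PP_{m,n}[1/p]$;
\item $\kappa(G')=\Gamma_n$.
\end{enumerate}
In this case we put
\begin{align}
H'=G'\cap\mrm{Ker}(\kappa),\qquad D'=B'\otimes_{P_{m,n}}P_{m,\infty},\qquad Q'=\widehat{D'}[1/p].
\end{align}
We say that a level $B''$ of type $(m'',n'')$ \emph{dominates} $B'$ if $B'\subseteq B''$, $m\mid m''$ and $n\leq n''$. We then write $G''$, $H''$, $Q''$ for the corresponding objects.
\end{mypara}

\begin{mylem}\label{lem:type}
\begin{enumerate}
\item Every finite level is contained in one of type $(m,n)$, where $m$ can be taken divisible by any given integer prime to $p$, and $n$ arbitrarily large.
\item Let $B'$ be of type $(m,n)$ and $k\geq n$. The level $B'_{(k)}$ fixed by $G'\cap\kappa^{-1}(\Gamma_k)$ is of type $(m,k)$, and $B'_{(k)}[1/p]=B'\otimes_{P_{m,n}}P_{m,k}[1/p]$.
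\item The algebra $Q'$ is perfectoid, and $Q'\to R$ is a topological isomorphism onto the closure of $\oB^{H'}[1/p]$.
\end{enumerate}
\end{mylem}
\begin{proof}
(1) Take $N=mp^a$, with $m$ prime to $p$, such that \ref{thm:abhyankar} holds for all multiples of $N$. Adjoin to the given level the $m$-th roots of unity and the $t_i^{1/N}$. By \ref{lem:open}, the image of its group under $\kappa$ now contains $\Gamma_n$ for all large $n$. For such an $n\geq a$, adjoin $P_{m,n}$.

(2) The ring $B'\otimes_{P_{m,n}}P_{m,k}$ is free over $B'$ of rank $[\Gamma_n:\Gamma_k]$. Its image generates the fraction field of $B'_{(k)}$, which has the same degree. So it is a domain with that fraction field. After inverting $p$, it is \'etale over the smooth $K$-algebra $B\otimes_PP_{m,k}[1/p]$, hence normal.

(3) The algebra $Q'$ is obtained from $(B\otimes_PP_{m,\infty})^\wedge[1/p]$ by base change along the finite \'etale map in \ref{para:type}.(2). So it is perfectoid by \ref{thm:purity}. By (2) we have $D'[1/p]=\oB^{H'}[1/p]$, and by \ref{para:bounded} we have $D'\subseteq\oB^{H'}\subseteq p^{-a}D'$ for some $a$.
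\end{proof}

\begin{mylem}\label{lem:trace}
If $B''$ dominates $B'$ and $\lambda>1$, there is $y\in Q''$ with $|y|\leq\lambda$ and $\sum_{h\in H'/H''}h(y)=1$.
\end{mylem}
\begin{proof}
Replacing $B'$ by $B'_{(n'')}$, we may assume that $n=n''$. Then $H'/H''=G'/G''$.

Suppose first that $m=m''$. Then $B''[1/p]$ is finite \'etale over $B'[1/p]$ and $Q''=B''\otimes_{B'}Q'$. The trace of $Q''$ over $Q'$ is $\sum_{h\in H'/H''}h$, since both maps are $Q'$-linear and they agree on $B''$. Power-bounded elements of $R$ have norm $\leq1$, so the claim follows from \ref{thm:purity}.

In general, let $B_1$ be the level obtained from $B'$ by adjoining the $m''$-th roots of unity, and $B_2$ the one obtained from $B_1$ by adjoining the $t_i^{1/m''}$. They are of types $(m,n)$ and $(m'',n)$. So the first case applies to $B_1/B'$ and to $B''/B_2$. The degree of $B_2/B_1$ divides $(m'')^d$, and for this step we take the inverse of the degree. The product of the three elements is the required $y$.
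\end{proof}

\begin{myprop}\label{prop:hilbert}
Let $B'$ be of type $(m,n)$. Then $R^{H'}=Q'$. If $U:H'\to\GL_r(R)$ is a continuous cocycle with $|U_h-1|\leq p^{-2}$ for all $h$, then there is $M\in\GL_r(R)$ with $U_h\,h(M)=M$ for all $h\in H'$.
\end{myprop}
\begin{proof}
Let $f\in R^{H'}$. Approximate it by $f'\in B''[1/p]$, where $B''$ dominates $B'$, and take $y$ as in \ref{lem:trace} with $|y|\leq p$. Then $\sum_{h\in H'/H''}h(yf')$ lies in $Q'$ by \ref{lem:type}.(3), and is within $p|f-f'|$ of $\sum_hh(yf)=f$. Hence $f\in Q'$.

Next, choose levels $B'=B_0,B_1,\dots$, each dominating the previous one, such that $|U_h-1|\leq p^{-2-j}$ on the corresponding group $H_j$. By \ref{lem:trace}, there are $y_j\in R^{H_j}$ for $j\geq1$ with $|y_j|\leq p^{2^{-j}}$ and $\sum_{h\in H_{j-1}/H_j}h(y_j)=1$. Put $z_j=y_1\cdots y_j$, so that $|z_j|\leq p$, and
\begin{align}
M_j=\sum_{h\in S_j}U_h\,h(z_j),
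\end{align}
where $S_j$ is a set of representatives of $H'/H_j$ and $S_0=\{1\}$. On each coset $hH_j$, the cocycle $U$ varies by at most $p^{-2-j}$. So a change of $S_j$ moves $M_j$ by at most $p^{-1-j}$. Grouping the terms of $M_{j+1}$ by these cosets, we get likewise $|M_{j+1}-M_j|\leq p^{-1-j}$. As $M_0=1$, the $M_j$ converge to an invertible matrix $M$. Finally, $U_h\,h(M_j)$ is the same sum taken over $hS_j$, so $U_h\,h(M)=M$.
\end{proof}

\begin{mylem}[{cf. \cite{Sen80}, \cite[\S3.2]{BC08}}]\label{lem:contraction}
Let $\gamma$ be a $c$-split automorphism of $\Lambda$, and let $0<\epsilon<c^{-2}$.
\begin{enumerate}
\item If $U\in\Mat_r(\Lambda)$ and $\|U-1\|\leq\epsilon$, there is $M\in\GL_r(\Lambda)$ with $\|M-1\|\leq c\epsilon$ and $M^{-1}U\gamma(M)\in\GL_r(\Lambda^\gamma)$.
\item If $N\in\Mat_r(\Lambda)$ and $\gamma(N)=V_1NV_2$, where $V_i\in\Mat_r(\Lambda^\gamma)$ and $\|V_i-1\|\leq c\epsilon$, then $N\in\Mat_r(\Lambda^\gamma)$.
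\end{enumerate}
\end{mylem}
\begin{proof}
(1) Write $U=1+u$. We look for $M=1+y$ with $y\in\Mat_r(X)$, and for $v\in\Mat_r(\Lambda^\gamma)$, such that $U\gamma(M)=M(1+v)$. This equation reads
\begin{align}
v+(1-\gamma)y=u+u\,\gamma(y)-yv.
\end{align}
The left side is a linear bijection in $(v,y)$ whose inverse has norm $\leq c$. Composing this inverse with the right side gives a self-map of the ball of radius $c\epsilon$ with Lipschitz constant $c^2\epsilon<1$. Its fixed point is a solution.

(2) The component $y$ of $N$ in $\Mat_r(X)$ satisfies $\gamma(y)=V_1yV_2$. Hence $\|y\|\leq c\|(1-\gamma)y\|\leq c^2\epsilon\|y\|$, and $y=0$.
\end{proof}

\begin{mythm}\label{thm:descent}
Let $W$ be a finite projective $R$-representation of an open subgroup $G\subseteq G_B$. After shrinking $G$, it is a direct summand of a representation which has a model along the roots of $t_1,\dots,t_d$.
\end{mythm}
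\begin{proof}
The module $W$ is the image of an idempotent matrix over $R$. Approximate this matrix at a finite level $B'$ and iterate $q\mapsto3q^2-2q^3$. The limit is an idempotent $q\in\Mat_r(\widehat{B'}[1/p])$ close to the given one, hence conjugate to it. The module $(1-q)R^r$ is stable under the coordinatewise action of $G'$. Adding it to $W$, we may assume that $W$ is free, with cocycle $U$.

By \ref{lem:type}.(1), there is a level $B'$ of type $(m,n)$ with $G'\subseteq G$ and $|U_g-1|\leq p^{-2}$ on $G'$. By \ref{prop:hilbert}, a change of basis makes $U$ trivial on the normal subgroup $H'$. It is then a continuous cocycle of $G'/H'=\Gamma_n$ with values in $\GL_r(Q')$.

Give $Q'$ the norm $\|\cdot\|$ with values in $p^{\bb{Z}}\cup\{0\}$ and unit ball $\widehat{D'}$. By the definition of $D'$, there is an orthogonal decomposition
\begin{align}\label{eq:decomposition}
Q'=\widehat{\bigoplus_\alpha}\,F\cdot t^{\alpha/mp^n},\qquad F=\big(B'\otimes_{\bb{Z}_p[\zeta_{p^n}]}\bb{Z}_p[\zeta_{p^\infty}]\big)^\wedge[1/p],
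\end{align}
where $\alpha$ runs through $(\bb{Z}[1/p]\cap[0,1))^d$. For $k\geq n$, the group $\Gamma_k$ is topologically generated by the translations $\gamma_1,\dots,\gamma_d$ by $p^k$ along the coordinate axes, together with $\gamma_{d+1}=(1+p^k,0)$. Let $\Lambda_j\subseteq Q'$ be the subring fixed by $\gamma_1,\dots,\gamma_j$. It is stable under $\Gamma_k$.

Take the constant $c$ of \ref{thm:tate} to be a positive power of $p$. We claim that $\gamma_j$ is $c$-split on $\Lambda_{j-1}$, whatever $k$ is. For $j\leq d$, the element $\gamma_j$ multiplies each summand of \eqref{eq:decomposition} by a $p$-power root of unity $\eta$, and $\|(1-\eta)^{-1}\|\leq p$ if $\eta\neq1$. This proves the claim for $j\leq d$, and shows that $\Lambda_d$ is the sum of the summands with $p^{k-n}\alpha\in\bb{Z}^d$. The element $\gamma_{d+1}$ fixes $B'$ and the monomials, so the claim for it follows from \ref{thm:tate} by base change. We also find that $\Lambda_{d+1}=\widehat{B'_{(k)}}[1/p]$.

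Choose $k$ such that $p^{-k}\leq c^{-d-3}$ and $\|U_g-1\|\leq c^{-d-3}$ on $\Gamma_k$. We show by induction on $j\leq d+1$ that, after a change of basis,
\begin{align}
U_g\in\GL_r(\Lambda_j)\quad\text{and}\quad\|U_g-1\|\leq c^{j-d-3}\qquad(g\in\Gamma_k).
\end{align}
Assume this for $j-1$. Apply \ref{lem:contraction}.(1) to $\gamma=\gamma_j$ and $U_\gamma$, with $\epsilon=c^{j-d-4}$. The resulting change of basis over $\Lambda_{j-1}$ gives the required bound, and gives $U_\gamma\in\GL_r(\Lambda_j)$.

Suppose that $j\leq d$, and let $g\in\Gamma_k$. We have $\gamma g=g\gamma^a$ for some $a\in\bb{Z}_p^\times$, whence
\[\gamma(U_g)=U_\gamma^{-1}\,U_g\,g(U_\gamma^a).\]
So $U_g$ has entries in $\Lambda_j$ by \ref{lem:contraction}.(2).

Suppose that $j=d+1$. Put $a=1+p^k$ and let $\tau$ be one of $\gamma_1,\dots,\gamma_d$. Since $\tau$ acts trivially on $\Lambda_d$ and $\gamma\tau=\tau^a\gamma$, we have $\gamma(U_\tau)=U_\gamma^{-1}U_\tau^aU_\gamma$, whence
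\[\gamma(\log U_\tau)=aU_\gamma^{-1}(\log U_\tau)\,U_\gamma.\]
By \ref{lem:contraction}.(2), $\log U_\tau$ has entries in $\Lambda_{d+1}$, and so does $U_\tau$. This completes the induction, as the $\gamma_i$ generate $\Gamma_k$ topologically.

The group $\Gamma_k$ acts trivially on $\Lambda_{d+1}$. So $U:\Gamma_k\to\GL_r(\Lambda_{d+1})$ is a continuous homomorphism, that is, a model at the level $B'_{(k)}$.
\end{proof}

\section{Faltings Extension and Sen Operators}\label{sec:proof}

We keep the assumptions of section \ref{sec:descent}.

\begin{mythm}\label{thm:interpolation}
Let $W$ be a finite projective $R$-representation of an open subgroup of $G_B$. There are $\phi_0,\dots,\phi_d\in\End_R(W)$ with
\begin{align}
\Theta_W=\sum_{i=0}^d\phi_i\otimes T_i.
\end{align}
They are determined by the values of $\Theta_W$ at the classical points, and they satisfy $[\phi_0,\phi_i]=\phi_i$ and $[\phi_i,\phi_j]=0$ for $1\leq i,j\leq d$.
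\end{mythm}
\begin{proof}
Uniqueness follows from \ref{prop:independence}, since $\End_R(W)$ is a direct summand of a finite free module. If $W$ has a model along the roots of the $t_i$, existence and the relations are \ref{prop:pointwise} and \eqref{eq:relations}. Both pass to direct summands: an equivariant projector commutes with $\Theta_W$, hence with the $\phi_i$ by uniqueness. We conclude by \ref{thm:descent}.
\end{proof}

\begin{mycor}\label{cor:faltings}
The $R$-module $\scr{E}_B(-1)$ is free with basis $T_0,\dots,T_d$. There is a unique exact sequence of $R$-modules \eqref{eq:faltings} with $\iota(\zeta)=\df\log\zeta$ and $\jmath(\df\log\bs)=\df\log s$ for all $\bs\in V_p(\oB_\triv^\times)$, and it is $G_B$-equivariant.
\end{mycor}
\begin{proof}
Given $\bs$, consider the representation $R^2$ of the stabilizer of $s$ with cocycle $\left(\begin{smallmatrix}\chi&\xi\\0&1\end{smallmatrix}\right)$, where $g\bs=\zeta^{\xi(g)}\bs$. The tautological representation of $\Aff_1$ is a model of it along $\bs$. So its Sen operators form the matrix $\left(\begin{smallmatrix}1&T_\bs\\0&0\end{smallmatrix}\right)$, by \ref{prop:pointwise}. By \ref{thm:interpolation}, we get $T_\bs=\sum_{i=0}^dc_iT_i$ with $c_i\in R$. Together with \ref{prop:independence}, this proves the first assertion.

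Choose a level $B'$ of type $(m,n)$ with $s\in B'_\triv$. Locally on $\mrm{Spec}(B'[1/p])$, the element $s$ is a unit times a Laurent monomial in the \'etale coordinates $t_i^{1/mp^n}$. So $\df\log s=\sum_{i=1}^da_i\,\df\log t_i$ with $a_i\in B'[1/p]$. The existence of \eqref{eq:faltings} amounts to the equalities $c_i=a_i$ for $i\geq1$. Both sides are additive in $\bs$, so we may assume that $s\in B'$. For a sufficiently high power $h$ of $pt_1\cdots t_d$, the elements $hsa_i/t_i$ lie in $B'$, and
\[h\,\df s=\sum_{i=1}^d(hsa_i/t_i)\,\df t_i\quad\text{in }\Omega^1_{B'/\ca{O}_K}.\]
Evaluating at the classical points and using \eqref{eq:bracket}, we see that $hs\,(T_\bs-\sum_{i\geq1}a_iT_i)$ is bounded on them. By \ref{prop:independence}, $hs\,(c_i-a_i)=0$. As $hs$ vanishes at no point, $c_i=a_i$. Uniqueness and equivariance hold because the $\df\log\bs$ generate $\scr{E}_B$.
\end{proof}

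\begin{myrem}
Our $\scr{E}_B$ is the extension that occurs in the statement of He's theorem. The latter is defined in \cite[9.36]{He22} as the module generated by the symbols $\df\log\bs$ in a larger product, where the residue field of $E$ is allowed to be imperfect. Recall that $V_p(\Omega_E)$ is insensitive to finite extensions of $E$. Forgetting the additional factors thus gives a map to $\scr{E}_B$ which preserves the symbols. It is therefore a morphism of extensions of $R\otimes\Omega^1_{\log}$ by $R(1)$, hence an isomorphism.
\end{myrem}

\begin{mypara}\label{para:proof}
\emph{Proof of \ref{thm:main}.} By \ref{thm:interpolation}, $\Theta_W$ belongs to the submodule $\End_R(W)\otimes_R\scr{E}_B(-1)$ of $\End_R(W)\otimes_R\ca{F}$. We define
\begin{align}
\varphi_\sen|_W(f)=(1\otimes f)(\Theta_W)\qquad(f\in\scr{E}_B^*(1)).
\end{align}
No chart enters this definition. By \ref{para:theta}, the map is $G$-equivariant, functorial in $W$ and unchanged when $G$ is shrunk. In a perfectoid chart it reads $f\mapsto\sum_if(T_i)\phi_i$, and $\iota^*(f)=f(T_0)$. So the relations in \ref{thm:interpolation} say that it is a homomorphism of Lie algebras.

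(1) The group $\Gamma$ is open in $\Aff_e$ by \ref{lem:open}, and in particular topologically finitely generated. Put $S_n=\widehat{B'_n}[1/p]$, a closed $\Gamma$-stable subring of $\widetilde{B}'_\infty[1/p]$. The module $V$ descends to a finite projective $S_l$-module $V_l$ for some $l$. The submodules $V_n=S_n\otimes_{S_l}V_l$, for $n\geq l$, are closed and exhaust $V$. For large $n$, a finite set of topological generators of $\Gamma$ and their inverses send $V_l$ into $V_n$. They then preserve $V_n$, and so does $\Gamma$. The subgroup fixing $\zeta_{p^n}$ acts $S_n$-linearly, so $V_n$ is a model of $W$ along $\bs_1,\dots,\bs_e$ at the level $B'_n$. Since $\Gamma$ acts on $\widetilde{B}'_\infty$ with open stabilizers, $\varphi_{\partial_i}|_V$ is the linear extension of the operator $\varphi_i$ of $V_n$. Thus \eqref{eq:main} is \ref{prop:pointwise}.

(2) By \ref{para:level}, $u$ induces a continuous homomorphism $G_A\to G_B$, and $W'$ is a representation of the preimage of $G$. If $x$ is a point for $A$, then $x\circ u$ is a point for $B$, and $W'_x=W_{x\circ u}$ as Galois representations. Hence pulling back functions along $x\mapsto x\circ u$ sends $\Theta_W$ to $\Theta_{W'}$. It also sends $\df\log\bs$ to $\df\log u(\bs)$, so it restricts to the natural map $\scr{E}_B\to\scr{E}_A$. This is the commutativity of \eqref{eq:functorial}.\qed
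\end{mypara}

\section{Appendix: Semi-stable and Quasi-adequate Algebras}

\begin{mypara}\label{para:examples}
We recall the part of the definitions in \cite{He22} that we need. In both cases, $B$ is of finite type over a normal domain $A$ which is flat and of finite type over $\ca{O}_K$ and satisfies
\[A[1/p]=K[t_1,\dots,t_d][1/t_1\cdots t_l]\]
for some $l\leq d$. Moreover, $A[1/p]\to B[1/p]$ is \'etale and $B_\triv=B[1/pt_1\cdots t_d]$. Multiplying the $t_i$ by powers of $p$, we may assume that they lie in $A$. They then form a chart.

In the semi-stable case \cite[1.4]{He22}, $A\to B$ is \'etale. In the quasi-adequate case \cite[9.5]{He22}, it is \emph{pre-perfectoid} in the sense of \cite[7.10]{He22}. That definition requires the following. Let $\ca{K}'$ be an algebraic extension of the fraction field of $A$ containing $\zeta_{p^\infty}$, inside an algebraic closure of $\ca{L}$. Let $A^\sharp$ and $B^\sharp$ be the normalizations of $A$ in $\ca{K}'$ and of $B$ in $\ca{L}\ca{K}'$. If $\widehat{A^\sharp}[1/p]$ is perfectoid, then so is $\widehat{B^\sharp}[1/p]$, and the cokernel of $B\otimes_AA^\sharp\to B^\sharp$ is killed by a power of $p$. (The definition is phrased with almost perfectoid integral rings, which for normal rings is equivalent by \cite[5.2]{Sch12}.)
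\end{mypara}

\begin{myprop}\label{prop:examples}
In both cases of {\rm\ref{para:examples}}, the chart $t_1,\dots,t_d$ is perfectoid.
\end{myprop}
\begin{proof}
Fix $m$. For a $P$-algebra $S$, put $D_S=S\otimes_PP_{m,\infty}$ and $Q_S=\widehat{D_S}[1/p]$. Let $A_0=\ca{O}_K[t_1,\dots,t_d]$, and let $K_0$ be the maximal absolutely unramified subfield of $K$. The algebra $Q_{A_0}$ is finite \'etale over that of the perfectoid polydisc over $K_0(\zeta_{p^\infty})^\wedge$, so it is perfectoid. We can write $A=A_0[f_1/g,\dots,f_r/g]$, where $g$ is a power of $pt_1\cdots t_l$ and one of the $f_j\in A_0$ is a power of $p$. As $P_{m,\infty}$ is flat over $P$, the algebra $Q_A$ is the corresponding rational localization of $Q_{A_0}$. So it is perfectoid by \ref{thm:purity}.

If $A\to B$ is \'etale, then $Q_B=(B\otimes_AQ_A^\circ)^\wedge[1/p]$. This is perfectoid by \cite[5.2]{Sch12}, because \'etale maps are flat and their relative Frobenius modulo $p$ is an isomorphism.

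Suppose that $A\to B$ is pre-perfectoid. Each ring $B\otimes_PP_{m,n}[1/p]$ is regular, with at most $[\ca{L}:K_0(t_1,\dots,t_d)]$ connected components. So $D_B[1/p]$ is a finite product of normal domains, and the same holds for $D_A[1/p]$. Each factor of $D_B[1/p]$ is of the form $B^\sharp[1/p]$, where $\ca{K}'$ is generated by the image of $P_{m,\infty}$, and $A^\sharp[1/p]$ is then a factor of $D_A[1/p]$. By \ref{para:bounded}, the cokernel of $D_A\to A^\sharp$ is killed by a power of $p$. So $\widehat{A^\sharp}[1/p]$ is a factor of $Q_A$, and is perfectoid. By hypothesis, $\widehat{B^\sharp}[1/p]$ is then perfectoid, and the cokernel of $D_B=B\otimes_AD_A\to B^\sharp$ is killed by a power of $p$. Hence $Q_B$ is the finite product of the perfectoid algebras $\widehat{B^\sharp}[1/p]$.
\end{proof}

\begin{thebibliography}{ALRS26}

\bibitem[AGT16]{AGT16} A.~Abbes, M.~Gros and T.~Tsuji, \emph{The $p$-adic Simpson correspondence}, Ann. of Math. Stud. 193, Princeton University Press, 2016.

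\bibitem[ALRS26]{ALRS26} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[BC08]{BC08} L.~Berger and P.~Colmez, \emph{Familles de repr\'esentations de de Rham et monodromie $p$-adique}, Ast\'erisque 319 (2008), 303--337.

\bibitem[Bri03]{Bri03} O.~Brinon, \emph{Une g\'en\'eralisation de la th\'eorie de Sen}, Math. Ann. 327 (2003), 793--813.

\bibitem[Col12]{Col12} P.~Colmez, \emph{Une construction de $\mathbf{B}_{\mrm{dR}}^+$}, Rend. Semin. Mat. Univ. Padova 128 (2012), 109--130.

\bibitem[DLLZ23]{DLLZ23} H.~Diao, K.-W.~Lan, R.~Liu and X.~Zhu, \emph{Logarithmic Riemann--Hilbert correspondences for rigid varieties}, J. Amer. Math. Soc. 36 (2023), 483--562.

\bibitem[Fon82]{Fon82} J.-M.~Fontaine, \emph{Formes diff\'erentielles et modules de Tate des vari\'et\'es ab\'eliennes sur les corps locaux}, Invent. Math. 65 (1982), 379--409.

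\bibitem[He22]{He22} T.~He, \emph{Sen operators and Lie algebras arising from Galois representations over $p$-adic varieties}, arXiv:2208.07519.

\bibitem[He24]{He24} T.~He, \emph{Perfectoidness via Sen theory and applications to Shimura varieties}, J. Amer. Math. Soc., doi:10.1090/jams/1060; arXiv:2407.14488.

\bibitem[KL15]{KL15} K.~S.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[Pan22]{Pan22} L.~Pan, \emph{On locally analytic vectors of the completed cohomology of modular curves}, Forum Math. Pi 10 (2022), e7.

\bibitem[RC26]{RC26} J.~E.~Rodr\'iguez Camargo, \emph{Geometric Sen theory over rigid analytic spaces}, J. Eur. Math. Soc. 28 (2026), 3385--3451.

\bibitem[Sch12]{Sch12} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. 116 (2012), 245--313.

\bibitem[Sch13]{Sch13} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi 1 (2013), e1.

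\bibitem[Sen80]{Sen80} S.~Sen, \emph{Continuous cohomology and $p$-adic Galois representations}, Invent. Math. 62 (1980), 89--116.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[Shi18]{Shi18} K.~Shimizu, \emph{Constancy of generalized Hodge--Tate weights of a local system}, Compos. Math. 154 (2018), 2606--2642.

\bibitem[Tat67]{Tat67} J.~Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Tsu18]{Tsu18} T.~Tsuji, \emph{Notes on the local $p$-adic Simpson correspondence}, Math. Ann. 371 (2018), 795--881.

\end{thebibliography}

\end{document}
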